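\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Planar classes without long grids\\ are wqo by inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $k$, the minor-closed classes of planar graphs that omit a $k\times n$ grid are well-quasi-ordered by inclusion. Here $n$ may depend on the class, so the classes have no common bound on their treewidth. This is a case of the conjecture that the graph minor theorem remains true for classes of graphs in place of graphs. We derive consequences for obstructions to graph parameters and for contractions of triangulations.
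\end{abstract}

\section{Introduction}

A quasi-order is a \emph{well-quasi-order} (\emph{wqo}) if every infinite sequence $x_1,x_2,\dots$ has terms $x_i\le x_j$ with $i<j$. Its classical tools are Higman's lemma~\cite{Hig} and the minimal bad sequences of Nash-Williams~\cite{NW}. Its deepest result is the theorem of Robertson and Seymour that the minor relation is a wqo on finite graphs~\cite{GM20}.

When a containment relation is not a wqo, one asks which of its closed classes are. Ding answered this for subgraphs~\cite{Ding}. Kami\'nski, Raymond and Trunck~\cite{KRT} showed that a contraction-closed class of multigraphs is wqo exactly when its members have boundedly many components and bonds of bounded size. Like the excluded-minor characterizations of bounded pathwidth and treewidth, these theorems describe a property of \emph{classes} by finitely many infinite families of obstructions.

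Whether such a finite list must always exist is a wqo question one level above the graph minor theorem: \emph{are the minor-closed classes well-quasi-ordered by inclusion?} An example of Rado~\cite{Rado} shows that this does not follow formally from that theorem. A positive answer is known as the $\omega^2$-wqo conjecture. Paul, Protopapas and Thilikos~\cite{PPT} show that it would give finite obstruction sets for all minor-monotone parameters; see~\cite{KMT} for recent work on such sets. It is also a necessary step towards Thomas' conjecture that countable graphs are wqo by minors. Robertson, Seymour and Thomas considered it hopelessly difficult (see Georgakopoulos~\cite{Geo}).

The main positive result is due to Thomas~\cite{Tho}. It implies the conjecture for the classes that omit one \emph{fixed} grid. For planar graphs, we show that it suffices to fix one of the two dimensions of the grid.

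\begin{theorem}\label{t:main}
For every $k$, inclusion is a wqo on the minor-closed classes of planar graphs that omit the $k\times n$ grid for some $n$, which may depend on the class.
\end{theorem}

Already for $k=1$, every planar graph belongs to one of these classes. So no reduction to a common bound on treewidth is possible.

The \emph{height} of a planar graph is the least $k$ such that it is a minor of a grid with $k$ rows (this is the grid-major height of~\cite{BCEMO}). A minor-closed class either contains all graphs of height at most $k$ or omits a $k\times n$ grid. We thus obtain an analogue, for classes, of the theorem of~\cite{GM4} on sequences of graphs whose first term is planar.

\begin{corollary}
Let $\mathcal G_1,\mathcal G_2,\dots$ be minor-closed classes of planar graphs. If $\mathcal G_1$ has bounded height, then $\mathcal G_i\subseteq\mathcal G_j$ for some $i<j$. In particular, the minor-closed classes of bounded height, with no common bound, are wqo by inclusion.
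\end{corollary}

\begin{corollary}\label{c:par}
Let $\mathsf p$ be a graph parameter that is unbounded on the graphs of height at most $k$, for some $k$. There are finitely many minor-closed classes such that $\mathsf p$ is bounded on a minor-closed class of planar graphs iff that class contains none of them.
\end{corollary}

For Corollary~\ref{c:par}, take the class of graphs of height at most $k$, together with the minimal classes of Theorem~\ref{t:main} on which $\mathsf p$ is unbounded.

If a simple planar triangulation is a minor of another one, then it can be obtained by contracting edges and merging parallel edges, without deletions~\cite{DHK}. A class of triangulations that is closed under this relation is therefore determined by its minor closure.

\begin{corollary}
For every $k$, the contraction-closed classes of simple planar triangulations that exclude some $k\times n$ grid as a minor are wqo by inclusion.
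\end{corollary}

As in~\cite{FHR,KRT}, we use minimality to turn the parts that hang from a graph into labels. Our parts are attached at many points, so we need a wqo theorem for plane graphs whose labeled vertices can be traversed only by noncrossing paths (Theorem~\ref{t:plans}). The hypergraph theorem of~\cite{GM23} does not provide this, as it lets paths cross inside a hyperedge. Our induction on sets of labels and on surfaces with boundary follows the strategy of~\cite{GM19}. The iteration of minimal bad arguments over cuts of increasing size comes from~\cite{Sim,GM4}. We work with medial graphs, as Lunel and Maria~\cite{LM} do for embedded minors.

\paragraph{Organization of the paper.}
Section~\ref{s:prelim} contains the definitions. Section~\ref{s:cuts} extracts from any counterexample one whose small cuts are under control. Theorem~\ref{t:plans} is proved in Section~\ref{s:plans} and Theorem~\ref{t:main} in Section~\ref{s:grids}.

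\paragraph{Conclusion.}
We do not prove the $\omega^2$-wqo conjecture for all planar graphs. Theorem~\ref{t:main} shows where a planar counterexample would have to lie: for every $k$, all but finitely many of its classes must contain every graph of height at most $k$.

\section{Preliminaries}\label{s:prelim}

Graphs are finite and may have loops and parallel edges.

\paragraph{Quasi-orders.}
A sequence is \emph{bad} if $x_i\not\le x_j$ for all $i<j$. For a wqo $Q$, let $o(Q)$ be the ordinal rank of the tree of its finite bad sequences. It does not increase when we pass to a subset. It decreases when we delete an element together with everything above it.

An \emph{array} is a family $(x_{ij})$ indexed by the pairs $i<j$ from an infinite set of integers. It is \emph{bad} if $x_{ij}\not\le x_{jl}$ for all $i<j<l$. Finite sets $X_{ij}$ are \emph{good} if there is no bad array, on any infinite set of indices, with $x_{ij}\in X_{ij}$. By Ramsey's theorem, every array chosen from good sets then satisfies $x_{ij}\le x_{jl}$ for all triples from some infinite set. We use the same word for sequences. We pass to infinite sets of indices freely, and \emph{bounded} means bounded independently of the indices.

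\begin{proposition}[Higman~\cite{Hig}; Jullien, Kabil and Pouzet~\cite{KP}]\label{p:words}
If $Q$ is a wqo, then so is the set $Q^\star$ of finite words over $Q$, under embedding. Every down-set of $Q^\star$ is a finite union of concatenations $A_1\cdots A_m$, where each factor is $D^\star$ or $D\cup\{\varepsilon\}$ for a down-set $D$ of $Q$.
\end{proposition}

\begin{lemma}[Pouzet~\cite{Pou}]\label{l:pouzet}
Let $R$ be a relation on $\mathbb N$ such that every increasing sequence has terms $m<n$ with $mRn$. There is a wqo on $\mathbb N$ whose strict part is contained in $R$.
\end{lemma}

\begin{proof}
By recursion on $m$, put $m\sqsubset n$ if $m<n$, $mRn$, and every $l\sqsubset m$ satisfies $l\sqsubset n$. This is transitive. Suppose that there is a bad increasing sequence, and let $(n_a)$ be the lexicographically least one.

By Ramsey's theorem and diagonalization, there are, for $a$ in an infinite set, elements $l_a\sqsubset n_a$ with $l_a\not\sqsubset n_b$ for all later $b$ in this set. The $l_a$ are distinct and form a bad sequence. Take an increasing subsequence, and prefix it with the terms of $(n_a)$ smaller than its first term. The result is bad and lexicographically smaller than $(n_a)$, a contradiction.
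\end{proof}

\paragraph{Plans.}
All our surfaces are oriented spheres with at least one hole.

\begin{definition}
A \emph{plan} is a graph drawn on such a surface, with the following properties and data.
\begin{itemize}
\item The graph meets the boundary exactly in its vertices of degree one, the \emph{terminals}. The other vertices, the \emph{cells}, have even degree.
\item The faces are black or white, with different colors on the two sides of each edge. Edges are directed so that black is on the left.
\item The boundary contains finitely many disjoint intervals without terminals, the \emph{rails}. Cells may be joined to rails by disjoint arcs drawn in faces, the \emph{anchors}. Every cell is connected to the boundary through edges and anchors.
\item Terminals and rails are numbered. At each cell, the edge-ends and anchors are numbered clockwise.
\item Each cell has a label from a quasi-order. Cells with comparable labels have the same pattern of incoming edges, outgoing edges and anchors.
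\end{itemize}
\end{definition}

Anchors are not edges. They are ignored when we speak of degrees, paths, components or faces.

To \emph{resolve} a cell is to delete it and its anchors, and to join its edge-ends by a noncrossing perfect matching. This respects the directions of the edges.

\begin{definition}
We write $H\preceq G$ if, after resolving some cells of $G$ and discarding the closed curves that appear, we get a graph isomorphic to $H$. The isomorphism must preserve all numberings, the rail of each anchor and the order of the anchors on each rail. It must send every cell of $H$ to a cell whose label is at least as large.
\end{definition}

\begin{theorem}\label{t:plans}
Consider plans with boundedly many holes, rails and terminals, boundedly many edges and anchors at each cell, and labels in a wqo. These plans are wqo by $\preceq$.
\end{theorem}

Every sequence or array of plans below satisfies these hypotheses. We may assume that its members have the same arrangement of terminals, rails and colors along the boundary.

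A plan is \emph{well-linked} if, for every partition $(A,B)$ of its terminals, there are $\min(|A|,|B|)$ edge-disjoint paths between $A$ and $B$.

\begin{proposition}[Okamura and Seymour~\cite{OS}]\label{p:os}
Suppose that pairs of vertices are given on one face of a plane graph, and that adding an edge for each pair makes all degrees even. If every cut has at least as many edges as it separates pairs, then the pairs can be joined by edge-disjoint paths.
\end{proposition}

\begin{lemma}\label{l:res}\leavevmode
\begin{enumerate}[(i)]
\item If the terminals of a plan form two sets of size $t$ joined by $t$ edge-disjoint paths, then the cells can be resolved so as to match the two sets.
\item In a well-linked plan on a disc, the cells can be resolved so as to realize any noncrossing perfect matching of the terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Temporarily orient the paths from the first set to the second, and orient the remaining edges as a circulation. At each cell, repeatedly match an entering end with a neighboring leaving end.

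(ii) Proposition~\ref{p:os} gives edge-disjoint paths, and the remaining edges form closed trails. Draw their transitions as chords in small discs around the cells. A self-crossing, or a crossing with a closed trail, can be smoothed without changing the matching. Two paths cross an even number of times, and two of their crossings can be smoothed by exchanging the segments between them. Repeating these steps removes all crossings.
\end{proof}

\paragraph{Pieces.}
A \emph{curve} is a simple closed curve, or an arc with both ends on the boundary, that avoids vertices and anchors. Its \emph{length} is its number of crossings with edges. Cutting along disjoint curves produces \emph{pieces}. Each piece is a plan: the crossing points become terminals, and its rails are the parts of the old rails that it contains.

A piece is \emph{plain} if it is a disc that misses the boundary or meets it in one subinterval of a rail. It is \emph{tidy} if no component of its complement is plain. A tidy piece of a tidy piece is tidy. We use four observations.

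\begin{enumerate}[(P1)]
\item A tidy piece has boundedly many rails. Either it has fewer holes than the plan, or it has the same number and meets each rail in at most one interval. Indeed, each of its holes contains a hole of the plan. If each contains only one, a component of the complement that split a rail would be plain.
\item Cut each member of a bad array into boundedly many pieces, with boundedly many terminals and rails. Then these pieces are not good. Otherwise we fix the gluing pattern by Ramsey's theorem and combine the relations $\preceq$ between corresponding pieces.
\item The size of an edge cut does not increase if we move a well-linked piece entirely to a side containing at least half of its terminals.
\item A well-linked plain piece may be \emph{shrunk} to one cell, labeled by the piece itself, with one anchor if the piece meets a rail. By Lemma~\ref{l:res}(ii), a relation $\preceq$ between shrunk plans implies the same relation between the original plans. So shrinking disjoint good pieces in a bad sequence gives a bad sequence with labels in a wqo. By (P3), shrinking does not increase the distances between the remaining faces.
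\end{enumerate}

Here the distance between two faces is their distance in the dual graph.

\section{Small cuts and minimal bad arrays}\label{s:cuts}

The next lemma and its proof apply to sequences as well as to arrays. We omit the indices.

\begin{lemma}\label{l:chain}
Every bad array of plans contains a bad array of well-linked tidy pieces $G$ with the following property. For every $K$, the plans $G$ contain a bad array of well-linked tidy pieces $P$, with as many holes and rails as $G$ and with $q>K$ terminals. Each $P$ has a family of well-linked tidy pieces, called \emph{clusters}, which are pairwise nested or disjoint, such that:
\begin{enumerate}[(i)]
\item the terminals of $G$ are joined to distinct terminals of $P$ by edge-disjoint paths;
\item the clusters are good, cover all cells of $P$, and have at most $q$ terminals each;
\item boundedly many maximal clusters are not plain, and every component of $P$ without a terminal lies in a cluster;
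\item if every component of $G$ has a terminal, then the cells of any piece of $P$ with $c\le K$ terminals are covered by boundedly many clusters with at most $c$ terminals each.
\end{enumerate}
\end{lemma}

\begin{proof}
Among bad arrays of tidy pieces, first choose one with the fewest holes and, subject to this, the fewest rails. All further bad arrays of tidy pieces have the same numbers of holes and rails.

A \emph{record} of a plan is a tidy piece whose terminals are joined, outside the piece, to distinct terminals of the plan by edge-disjoint paths. Trivial paths are allowed. A record is \emph{proper} if it has fewer terminals or fewer cells than the plan. A record of a record is a record.

Clusters will be created gradually. A piece is \emph{admissible} if it contains or avoids each cluster created so far. We need three facts.

\medskip\noindent\textit{(a) An admissible piece with $c$ terminals lies in an admissible record with at most $c$ terminals.}
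Take a minimum cut between the piece and the terminals of the plan. By (P3), it can be chosen not to split a cluster. Realize it by curves, take the region containing the piece, and add the plain components of its complement. Menger's theorem shows that this is a record.

\medskip\noindent\textit{(b) An admissible record with $c$ terminals can be cut into well-linked admissible records, with at most $c$ terminals each, whose number is bounded in terms of $c$.}
If it is not well-linked, some partition $(A,B)$ of its terminals has a minimum cut smaller than $\min(|A|,|B|)$. Choose this cut not to split a cluster, and realize it by curves. A region with none of the original terminals can be moved to the other side, so assume that there is no such region. Each region is then tidy and has fewer than $c$ terminals. It is a record, by a maximum family of edge-disjoint $A$--$B$ paths. Now apply induction on $c$.

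\medskip\noindent\textit{(c) Every bad array contains a bad array of admissible records whose proper admissible records are good.}
Choose a bad array of admissible records with the fewest terminals. Call a record $R'$ of one of its members $R$ \emph{full} if it has as many terminals, holes and rails as $R$. By Lemma~\ref{l:res}(i) and (P1), we have $R'\preceq R$ for the numbering induced by $R$. It suffices to consider this numbering, as any other differs from it by a fixed permutation on a subarray.

Construct a bad array $(R_{ij})$ of full admissible records one column at a time. Choose the next index $j$ and the entries $R_{ij}$, $i<j$, with the least total number of cells, subject to the choices made being extendable to such a bad array.

Suppose that proper full admissible records $R'_{ij}$ of the $R_{ij}$ form a bad array on an infinite set $B$. Let $b$ be the second element of $B$. Keep the indices smaller than $b$ and those in $B$, and replace $R_{ij}$ by $R'_{ij}$ when $i,j\in B$. Consider a triple $i<j<l$. If the entry $ij$ was replaced, then so was $jl$. If only $jl$ was replaced, then $R'_{jl}\preceq R_{jl}$. So the new array is bad, contrary to the choice of column $b$. This proves~(c).

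\medskip
By (b) and (P2), the members of an array given by (c) can be taken well-linked. Let $G=G^0$ be such an array, obtained when there are no clusters. Let $K$ be given. We may assume that it exceeds all degrees.

At stage $s$ we have a bad array $G^s$, with $q_s$ terminals, whose proper admissible records are good. We perform rounds $c=0,1,\dots,q_s$. In round $c$, we look for a well-linked proper admissible record with at most $c$ terminals and at least one cell. We declare it a cluster unless an existing cluster has the same cells and no more terminals, and we repeat as long as this creates a cluster. Each cluster is pulled slightly away from the boundary, except along the rails. All clusters are good. By (a) and (b), the following holds at the end of round~$c$.

\begin{quote}
$(*)$ Let an admissible piece have at most $c$ terminals. Suppose that it has fewer than $q_s$ terminals, or that it is tidy and misses a cell. Then its cells are covered by boundedly many clusters with at most $c$ terminals each.
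\end{quote}

In the second case, if (a) gives no smaller cut, the piece is itself a proper record. By (P2), the tidy pieces in $(*)$ are good.

After the last round, take a maximal cluster, or a cell in no cluster, that can be reached by an arc from a boundary point outside the rails. The arc is to meet no other cluster, cell or anchor, and to cross only edges that join two terminals. Cut out this object together with the arc. The part removed is good, and there remain boundedly many tidy admissible pieces, with boundedly many terminals. By (P2), they contain a bad array. Apply (c) to it to obtain $G^{s+1}$. By $(*)$, we have $q_{s+1}>q_s$.

We stop after a stage with $q_s>K$, put $P=G^s$ and $q=q_s$, and keep the clusters contained in $P$. It remains to verify the four conclusions.

If (i) failed, $P$ would lie in a record of $G$ with fewer than $q_0$ terminals that is admissible at the end of stage~$0$. By $(*)$ it would consist of boundedly many clusters, contrary to (P2). Item (ii) follows by applying $(*)$ to single cells.

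A component without terminals, together with the clusters that it meets, lies in a record without terminals. Such a record is well-linked, so its cells form a cluster.

A cluster that is not plain, being tidy, contains a curve that cuts off no plain piece. For distinct maximal clusters these curves are disjoint. They fall into boundedly many parallel classes, where two curves are parallel if they bound an annulus, or a rectangle whose other sides lie in rails. In one class, each cluster other than the two extreme ones has two sides, and one of them carries at most $q/2$ of its terminals. Choose such a side for the second cluster and for the last but one. Between them lies a tidy admissible piece that has at most $q$ terminals and misses a cell. By $(*)$, the class has bounded size. This proves~(iii).

For (iv), consider the end of round $c$ in the first stage $s$ with $q_s\ge c$. At that time all clusters have at most $c$ terminals, and they are connected. Let $U$ be the set of cells of the given piece. At most $c$ edges leave $U$, so it splits at most $c$ maximal clusters. Move these to one side by (P3). The resulting set has at most $c$ components, and we make each of them a tidy piece by adding plain regions.

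Now $(*)$ applies to these pieces. This is clear if $c<q_s$. If $c=q_s$, then stage $s$ is not the last, so the set misses the object removed at that stage. Adding a plain region that contains a cell lowers the number of terminals. The clusters given by $(*)$, together with the split ones, cover~$U$.
\end{proof}

\section{Plans and well-quasi-ordering}\label{s:plans}

We begin with a sufficient condition for $H\preceq G$. It rests on a linkage theorem for tangles, whose terminology we recall from~\cite{GM11,GM12}.

Let $\mathcal T$ be a tangle of order $\theta$ in a connected graph drawn on the sphere. Consider a closed curve that meets the graph only in vertices, fewer than $\theta$ times. Its \emph{inside} consists of the curve and the discs that it bounds on their small sides. The \emph{tangle distance} of two faces is the least number of such meetings for a curve whose inside meets both, or $\theta$ if there is no such curve. A set $Z$ of vertices is \emph{free} if no $(A,B)\in\mathcal T$ of order less than $|Z|$ has $Z\subseteq V(A)$.

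\begin{proposition}[{Robertson and Seymour~\cite[(3.2)]{GM12}}]\label{p:link}
For every $z$ there is $\theta$ with the following property. Let $\Gamma$ be a connected graph on the sphere with a tangle of order at least $\theta$. Let at most $z$ disjoint closed discs meet $\Gamma$ only in vertices on their boundaries, at most $z$ in total. Suppose that the vertices on each disc form a free set, and that the faces containing the discs have pairwise tangle distance at least $\theta$. If a partition of these vertices can be realized by disjoint trees drawn outside the discs, then it can be realized by disjoint connected subgraphs of~$\Gamma$.
\end{proposition}

When all cells have degree four, the \emph{Tait graph} has the black faces as vertices and one edge through each cell. The two resolutions of a cell correspond to contracting and deleting its edge.

A plan is \emph{clean} if every cell has at most one anchor and every component contains a terminal.

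\begin{lemma}\label{l:route}
For every clean plan $H$ there is $r$ such that the following holds. Let $G$ be a connected clean plan with the same boundary data as $H$. Let $P$ be a well-linked tidy piece of $G$, with the same numbers of holes and rails and more than $r$ terminals, that satisfies Lemma~\ref{l:chain}(i). Call a piece of $P$ \emph{small} if it has at most $r$ terminals.

Suppose that distinct cells of $P$ are chosen for the cells of $H$, with labels at least as large, and with anchors on the same rails in the same order. Then $H\preceq G$, provided that:
\begin{enumerate}[(R1)]
\item no small piece meets two holes;
\item a small piece containing a chosen unanchored cell contains no other such cell and misses the boundary;
\item on a rail of $P$ with chosen anchors, none of the intervals into which they divide it lies in a small piece;
\item no piece of $P$ containing a chosen cell has fewer terminals than the degree of that cell.
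\end{enumerate}
\end{lemma}

\begin{proof}
Regard $G$ as drawn on the sphere. Draw a disc around each chosen unanchored cell, and one around each hole together with the chosen cells anchored to it. Ignore the discs that meet no edge. The edges of $H$ prescribe a pairing of the edge-ends on these discs, which can be drawn without crossings. We must realize it by resolving the other cells. In this proof, \emph{short} means of length bounded in terms of $H$, and $r$ is taken much larger than all such bounds.

Suppress the other cells of degree two. Replace each remaining one by a well-linked plane graph with vertices of degree four, for instance a large cylindrical grid closed off on its inner side. A resolution of the replacement yields a resolution of the cell, and by (P3) no shorter cuts appear. Let $\Gamma$ be the Tait graph outside the discs. A curve through $s$ vertices of $\Gamma$ crosses $2s$ edges of the plan.

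As $P$ is well-linked, every short closed curve has only boundedly many terminals of $P$ on one of its sides. Calling that side small defines a tangle of $\Gamma$ of large order, by the correspondence between slopes and tangles in~\cite{GM11}. If the inside of a short closed curve met the faces of two discs, its intersection with $P$, extended to the cells or holes concerned, would violate (R1) or (R2). So the discs are far apart.

Next we show that the discs are free. In terms of the plan, we need that a short closed curve with a disc on its small side crosses at least as many edges as end on the disc. For an unanchored cell, the curve lies in $P$ by (R2), and (R4) applies.

For a hole, consider the components of the part of the graph of $P$ on the small side. Suppose that one of them contains two chosen cells, or a chosen cell and a terminal of $P$. By (R1), it is attached to the same hole at two points. Add to it all complementary regions except the one containing most terminals of $P$. We get a small piece containing an interval of the boundary between these two points, contrary to (R3). Hence every chosen cell is in a component of its own, which by (R4) accounts for at least its degree in crossings.

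The paths of Lemma~\ref{l:chain}(i) that start on this hole either cross the curve outside $P$, or end at terminals of $P$ on the small side. As $P$ is well-linked, the latter terminals account for at least as many further crossings. This proves freeness.

Proposition~\ref{p:link} prescribes which black faces are connected, but not the cyclic order in which they are connected. To control this, we enlarge one of the discs, say $\Delta$. Take an outermost curve among the shortest ones around $\Delta$. Resolve the cells between it and $\Delta$ by Lemma~\ref{l:res}(i), and enlarge $\Delta$ to this curve. Every curve around $\Delta$ that encloses a further cell is now longer by at least two. In particular, each face at $\Delta$ has an edge with no end on $\Delta$, and $\Delta$ remains free if we extend it by a finger across this edge.

Repeat this at the tip of the finger. We obtain a slit issuing from the original disc and crossed by any prescribed number of edges. The enlarged disc is free, and it is still far from the others because it is bounded by a short curve.

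In the drawing of $H$, choose a corresponding slit that crosses each black face next to each place where it touches another disc, and that cuts all black faces into discs. Its number of crossings depends only on $H$. Every resulting black region now either touches the discs just twice, or touches only the enlarged disc $\Delta$. In both cases, the pairing along its boundary is determined by the places where it touches the discs.

Apply Proposition~\ref{p:link} to the partition given by these regions. Contract a spanning tree of each subgraph obtained and delete all other edges of $\Gamma$. The corresponding resolution realizes the pairing of~$H$.
\end{proof}

We can now carry out the induction.

\begin{proof}[Proof of Theorem~\ref{t:plans}]
The \emph{depth} of a cell is the minimum of $2\operatorname{dist}(f,g)+\epsilon(g)$ over faces $f$ incident with the cell and faces $g$ meeting the boundary. Here $\epsilon(g)$ is $1$ if $g$ is black and $0$ otherwise. Depth does not increase when we pass to a piece or shrink other cells as in (P4).

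A \emph{description} of a sequence consists of an integer $\rho\ge0$ and wqos $F_0,F_1,\dots$ of labels, almost all empty, such that every unanchored cell of degree $d$ and depth at least $\rho$ has its label in $F_d$.

For a rail $g$, let $Q_{g,d}$ be the set of labels of the cells of degree $d$ anchored to $g$ in the sequence. The \emph{content} of $g$ is the vector $(o(Q_{g,d}))_d$. We compare finitely supported vectors of ordinals at the largest index where they differ.

The \emph{rank} of a described sequence consists of the following data, compared lexicographically:
\begin{enumerate}[(1)]
\item the vector $(o(F_d))_d$;
\item the integer $\rho$;
\item the number of holes;
\item $0$ if all the plans are clean, and $1$ otherwise;
\item the multiset of the contents of the rails, in the multiset order.
\end{enumerate}
Ranks are well-ordered. Suppose that the theorem fails, and take a described bad sequence of least rank. By (P1), passing to tidy pieces does not increase the rank. We may therefore assume that our sequence is the sequence $G$ of Lemma~\ref{l:chain}.

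\medskip\noindent\textit{First step: the plans are clean.}
Suppose not, and take $P$ as in Lemma~\ref{l:chain}. Cut out the maximal clusters that are not plain. By (P2), the remaining pieces contain a bad sequence, and they have no more holes than $P$. Shrink every remaining maximal cluster that contains an anchor. Each cell now has at most one anchor, and no unanchored cell has been created.

By Lemma~\ref{l:chain}(iii), every component without a terminal is now an anchored cell of degree zero. Plans without edges are tuples of words, so they are good by Higman's lemma. In a plan with edges, stretch each cell of degree zero until it includes a short portion of an edge, and shrink this piece to a cell of degree two. We obtain a clean bad sequence of smaller rank, a contradiction.

\medskip\noindent\textit{Second step: $\rho=0$.}
The plans $G$ are clean and well-linked, hence connected. Call the components of the boundary minus the terminals \emph{gaps}. If a face contained two gaps, an arc of length zero would join two gaps. They cannot lie on the same hole, as $G$ is connected. If they lay on different holes, cutting along the arc would lower the rank. So we may assume that each face meeting the boundary contains one gap. The rest of its boundary is one walk, which is closed or joins two terminals.

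Suppose that $\rho>0$. Select the black faces meeting the boundary if $\rho-1$ is odd, and the white ones otherwise. Delete all edges of their walks, and all terminals. In each selected face, replace the old rails by one rail, and replace the old anchors by one anchor for each visit of the walk to a cell. The new label of such a cell records its old label, the positions of the deleted edges, and the position and rail of its old anchor, if any. Labels are comparable only if this finite extra information agrees.

The new plans form a bad sequence. Indeed, given a relation $\preceq$ between two of them, restore the walks. At a resolved cell, join the two consecutive edge-ends of each visit; the enlarged matching is still noncrossing. As the order of the anchors is preserved, each walk passes through the surviving cells in the required order. So the original plans satisfy $\preceq$.

Consider a cell that is still unanchored and had depth less than $\rho$. If its depth was measured from a selected face, its distance to the boundary has dropped by one, so its depth has decreased. Otherwise its depth was at most $\rho-2$, by parity, and it has not increased. The new sequence thus has a description with the same sets $F_d$ and with $\rho-1$, a contradiction.

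\medskip\noindent\textit{Third step: embedding the first plan.}
Let $H$ be the first plan of our bad sequence, and let $r$ be given by Lemma~\ref{l:route}. Apply Lemma~\ref{l:chain} with $K$ at least $r$ and at least every degree. Say that a cell of $P$ is \emph{usable} if it satisfies (R4). By Lemma~\ref{l:chain}(iv), an unusable cell of degree $d$ lies in a cluster with fewer than $d$ terminals.

We also note a consequence of (iv). Any two cells or boundary points in a small piece can be joined by an arc crossing boundedly many edges. To see this, follow an arc in the piece, going around the boundedly many maximal clusters that cover its cells. Each of these has at most $q$ terminals, and the piece has at most $r/2$ edges with no cell as an end.

We try to meet the hypotheses of Lemma~\ref{l:route}, and show that each kind of failure occurs for only finitely many plans.

\smallskip\noindent\textit{Holes.}
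If (R1) fails, an arc of bounded length joins two holes. Where it meets an anchor, we can follow the anchor to its hole, so some such arc avoids all anchors. If this happens infinitely often, cutting along these arcs gives a bad sequence with fewer holes, and so of smaller rank.

\smallskip\noindent\textit{Unanchored cells.}
Choose usable images for the unanchored cells of $H$ one at a time, maintaining (R2). Suppose that, infinitely often, this stops at a cell with label $\lambda$ and degree $d$. Since $\rho=0$, we have $\lambda\in F_d$. Every unanchored cell of $P$ with label at least $\lambda$ is of one of two kinds:
\begin{enumerate}[(a)]
\item it is unusable;
\item it lies in a small piece that meets the boundary or contains a cell already chosen.
\end{enumerate}

Cut out the maximal clusters that are not plain or contain a chosen cell. There are boundedly many, so the remaining pieces contain a bad sequence. All remaining clusters are plain, since they are tidy and lie in plain ones. For each cell of kind (b), select its maximal cluster. For each cell of kind (a), select a cluster containing it with fewer than $d$ terminals. Shrink the maximal selected clusters.

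By the remark on small pieces, the new cells arising from (b) have bounded depth. Those arising from (a) have degree less than $d$. So this bad sequence has a description in which $F_e$ is unchanged for $e>d$, and $F_d$ has lost every label that is at least $\lambda$. This lowers the first entry of the rank, a contradiction.

\smallskip\noindent\textit{Anchored cells.}
Let $\lambda_1,\dots,\lambda_m$, with $m\ge1$, be the labels along a rail $g$ of $H$. Let $p_0$ be the beginning of the corresponding rail of $P$. Choose $p_a$ to be the first anchor after $p_{a-1}$ such that its cell is usable, its label is at least $\lambda_a$, and $[p_{a-1},p_a]$ lies in no small piece. We succeed if $p_m$ exists and the interval from $p_m$ to the end of the rail lies in no small piece.

Suppose that we fail infinitely often. The rail is then divided into at most $2m+1$ intervals, each of one of two kinds:
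\begin{enumerate}[(a)]
\item it lies in a small piece;
\item for some $a$, every cell anchored in it with label at least $\lambda_a$ is unusable.
\end{enumerate}

Cut out the maximal clusters that are not plain, contain a division point, or contain a cell anchored in an interval of kind (a). By Lemma~\ref{l:chain}(iii) and (iv), there are boundedly many. Regard what remains of the intervals of kind (b) as separate rails, and discard the rest of $g$. For each unusable cell mentioned in (b), select a cluster containing it with fewer terminals than its degree, and shrink the maximal selected clusters.

The resulting pieces are clean and contain a bad sequence. No unanchored cell has been created, and the number of holes has not increased. If it is unchanged, the argument of (P1) shows that no rail other than $g$ is split within one piece. Each part of $g$ has lost all labels that are at least some $\lambda_a$, and has gained only cells of smaller degree than that of $\lambda_a$. Its content is therefore smaller than that of $g$. So the rank decreases in either case, a contradiction.

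\smallskip
Hence Lemma~\ref{l:route} applies to all but finitely many of the plans under consideration. It gives $H\preceq G$ for a later member $G$ of the bad sequence, which is the final contradiction.
\end{proof}

\section{On classes omitting a grid}\label{s:grids}

Draw a connected planar graph, with at least one edge, on the sphere. Its \emph{medial graph} is the $4$-regular plane graph of which it is the Tait graph. Make a hole in the middle of one medial edge, give all cells the same label, and number the edge-ends of each cell starting after a black corner. We call the result a \emph{medial plan}. It lies on a disc and has two terminals and no rails.

If two medial plans satisfy $\preceq$, then the first graph is a minor of the second. Indeed, resolutions are minor operations on the Tait graph, and a connected medial graph determines its Tait graph through its rotation system and its colors.

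The next lemma is the only place where the omitted grid is used.

\begin{lemma}\label{l:strip}
Let $P_{ij}$ be obtained from a bad array of medial plans by Lemma~\ref{l:chain}, with $K\ge4k$. Fix $i$, and suppose that the graphs indexed by the pairs $(i,j)$ have no $k\times n$ grid minor, for some $n$. Then the number of maximal clusters of $P_{ij}$ is bounded independently of $j$.
\end{lemma}

\begin{proof}
There are no rails and there is only one hole, so all clusters are plain. Let $P^*$ be obtained from $P=P_{ij}$ by shrinking the maximal clusters. By the grid theorem~\cite{GM5}, the original graphs have treewidth bounded in terms of $k$ and $n$. So do their medial graphs~\cite{ST}, and hence their minors $P^*$. As $P^*$ has degrees at most $q$, its carving-width is at most some $w$ independent of $j$. This remains true if we identify its terminals to one vertex, as we now do.

Suppose that $P^*$ can be arbitrarily large. A carving then gives an arbitrarily long strictly increasing chain of vertex sets, each left by at most $w$ edges. Each set induces at most $w$ components. These components form a laminar family with at most $w$ maximal members, in which each member has at most $w$ maximal proper submembers. So there is a long chain of connected sets, each left by at most $w$ edges. The same argument applied to their complements gives a long chain of nested bonds of size at most $w$.

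In a long chain of bonds of size at most $t$, either a long subchain has no cut smaller than $t$ between its ends, or minimum cuts in successive subchains give a long chain of smaller bonds. By induction and Menger's theorem, we obtain arbitrarily many nested bonds of one size $t\le w$, crossed by $t$ edge-disjoint paths. Represent them by disjoint closed curves. For any $M$ and $N$, we thus find $N$ consecutive annuli in $P$, each with $t$ terminals on either side and at least $M$ maximal clusters.

In each annulus, resolve the cells of $P$ so as to get $t$ \emph{lanes} between the two sides, by Lemma~\ref{l:res}(i). We may assume that no closed curve appears. Indeed, a closed curve touches another strand at some cell, and changing the resolution there merges the two. The lanes divide the annulus into $t$ \emph{sectors}, alternately black and white.

Call a sector \emph{crossed} if its two lanes touch across it at a cell. If a sector is not crossed, then each cell in it joins a lane to itself. In that case some arc runs through the sector, from one side of the annulus to the other, without meeting~$P$.

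If $t\le2k$, the annulus is a piece with at most $4k$ terminals. If $t>2k$ and no $2k$ consecutive sectors are crossed, then the arcs just found cut it into at most $t$ pieces with at most $4k$ terminals each. For large $M$, both cases contradict Lemma~\ref{l:chain}(iv). So each annulus has $2k$ consecutive crossed sectors. Following the lanes from one annulus to the next, we find the same $2k$ sectors in at least $N/t$ annuli.

These sectors include $k$ consecutive black ones and the white ones between them. In each of these annuli, we may keep one cell in a sector of our choice and resolve all the others along the lanes. In the Tait graph, a cell kept in a black sector adds an edge along that sector. A cell kept in a white sector adds an edge between the two neighboring black sectors. Using the black and the white sectors in turn produces the $k\times n$ grid as a minor when $N$ is large, a contradiction.
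\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Q$ be the set of connected planar graphs, ordered by minors. Let $\mathcal D$ be the family of down-sets of $Q$ that omit some $k\times n$ grid. We first show that $\mathcal D$ is wqo by inclusion.

Suppose that $D_1,D_2,\dots$ is a bad sequence in $\mathcal D$. For $i<j$, choose a graph in $D_i\setminus D_j$. We may assume that all $D_j$ are nonempty, so this graph has an edge. The medial plans of these graphs form a bad array. Take $P_{ij}$ as in Lemma~\ref{l:chain} with $K=4k$, and shrink its maximal clusters.

By Lemma~\ref{l:strip}, only finitely many unlabeled plans arise for each $i$. By diagonalization, we may assume that this plan is some $P_i^*$ independent of $j$. For a cell $x$ of $P_i^*$, let $B_{ij}(x)$ be the cluster of $P_{ij}$ that it represents. Diagonalizing again, we may assume that for $i<j$ and cells $x$ of $P_i^*$ and $y$ of $P_j^*$, the truth of
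\[
B_{ij}(x)\preceq B_{jl}(y)
\]
does not depend on $l>j$. Write $xRy$ when it holds and $x,y$ have the same pattern of edges.

The clusters are good. Hence every infinite sequence of cells, taken from plans $P_i^*$ with increasing indices, contains a pair related by $R$. Enumerate all cells in order of $i$. Lemma~\ref{l:pouzet} gives a wqo on them whose strict part is contained in $R$. Label each cell by itself.

By Theorem~\ref{t:plans}, there are $i<j$ with $P_i^*\preceq P_j^*$. By the definition of $R$ and Lemma~\ref{l:res}(ii), restoring the clusters gives $P_{ij}\preceq P_{jl}$ for $l>j$. This contradicts the badness of the array, so $\mathcal D$ is wqo.

Now let $\mathcal G$ be a class as in the theorem. The words of $Q^\star$ whose disjoint union belongs to $\mathcal G$ form a down-set that determines $\mathcal G$. As $Q$ is a wqo~\cite{GM4}, Proposition~\ref{p:words} expresses this down-set as a finite union of concatenations of factors $D^\star$ and $D\cup\{\varepsilon\}$. Each such $D$ is contained in $\mathcal G$, so it belongs to $\mathcal D$.

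The possible factors are therefore wqo by inclusion. Each contains the empty word, so Higman's lemma shows that their concatenations are wqo by inclusion. A second application shows the same for finite unions of concatenations. The theorem follows.
\end{proof}

\end{document}
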